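\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title[Decompositions of Hall algebras of symmetric quivers]{A short proof of the semi-orthogonal decomposition of Hall algebras of symmetric quivers with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\KHA}{\mathrm{KHA}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
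\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{abstract}
P\u adurariu decomposed the categorical Hall algebra of a symmetric quiver with potential into Hall products of \v{S}penko--Van den Bergh categories. We give a short proof of this theorem, with its original summands and order. The summand attached to a weight is read off from the lexicographically least zonotope that contains it, and one inequality for this zonotope gives both generation and orthogonality. The Hall products of the generating bundles are then sheaves, so all potentials can be treated at once. We also derive the PBW theorem in rational K-theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Categorical Hall algebras}
Let $Q$ be a symmetric quiver with vertex set $I$ and potential $W$. Its representations of dimension $d\in\mathbb{N}^I$ form the stack $\X(d)=R(d)/G(d)$, which carries the function $\Tr W$. An ordered partition $\underline d=(d_i)_{i=1}^k$ of $d$ gives a stack of filtered representations with maps
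\[\textstyle\prod_{i=1}^k\X(d_i)\xleftarrow{\ q\ }\X(\underline d)\xrightarrow{\ p\ }\X(d).\]
The categories of matrix factorizations $\MF(\X(d),W)$, with the functors $p_*q^*$, form the categorical Hall algebra of $(Q,W)$ \cite{KS}, \cite{P1}. The main theorem of \cite{P} is a categorical counterpart of the PBW theorem of Davison--Meinhardt \cite{DM}. Our purpose is to give a simpler proof of it.

\subsection{The semi-orthogonal decomposition}
Let $\cW$ be the multiset of weights of $R(d)$, let $\rho$ be the half-sum of the positive roots, and let $1_d$ be the scalar cocharacter. Let $\tau_d$ be the multiple of the determinant character with $\la 1_d,\tau_d\ra=1$. Fix $w\in\mathbb Z$ and a Weyl invariant real weight $\delta$. Let $\mathbb M(d;\delta)_w\subset D^b(\X(d))$ be the thick subcategory generated by the bundles $\mathcal O\otimes\Gamma(\chi)$, where the highest weight $\chi$ satisfies
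\[\la1_d,\chi\ra=w,\qquad \chi+\rho+\delta\in\tfrac12\textstyle\sum_{\beta\in\cW}[0,\beta]+\mathbb R\tau_d.\]

In Section \ref{s3} we recall from \cite{P} a set $S^d_w(\delta)$ of partitions $A=(d_i,w_i)_{i=1}^k$ of $(d,w)$ and weights $\delta_{Ai}$, and we define a partial order $\preceq$ on this set. Put
\[\mathbb M_A(\delta)=\textstyle\bigotimes_i\mathbb M(d_i;\delta_{Ai})_{w_i}\subset D^b\big(\prod_i\X(d_i)\big).\]
Let $\mathbb S_A(\delta)$ be the category of factorizations of the sum of the potentials with terms in $\mathbb M_A(\delta)$. Write $m_A=p_*q^*$.

\begin{thm}[{\cite[Theorem 1.1]{P}}]\label{main}
Each functor $m_A$ is fully faithful on $\mathbb S_A(\delta)$, and there is a semi-orthogonal decomposition
\[\MF(\X(d),W)_w=\big\la\, m_A\mathbb S_A(\delta)\ \big|\ A\in S^d_w(\delta)\big\ra\]
in which $\Hom(m_A\mathbb S_A(\delta),m_B\mathbb S_B(\delta))=0$ unless $B\preceq A$. The same holds for graded matrix factorizations.
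\end{thm}

This vanishing includes the one prescribed by the order of \cite{P}; see Remark \ref{order}.

The proof has two ideas. The first is to stretch each segment of the zonotope by its own factor. The partition attached to $\chi$ then records the lexicographically least stretching that contains $\chi+\rho+\delta$. It follows that the weights of a Koszul complex move the partition down, and that the weights of functions on the attracting locus can only move it up.

The second idea is to use these two facts together. By the Borel--Weil--Bott theorem, they force the Hall product of a generating bundle to be a \emph{sheaf}: it is the quotient of $\mathcal O\otimes\Gamma(\chi)$ by the subsheaf generated by the lower isotypic components. Subsheaves defined in this way are preserved by the differential of any matrix factorization, and they give the decomposition.

\subsection{The PBW theorem for KHAs}
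Let $\KHA(Q,W)'\subset\bigoplus_dK_0(\X(d))_{\mathbb Q}$ be the span of the classes $[\F^0]-[\F^1]$ of matrix factorizations. This class map respects Hall products \cite[Proposition 3.6]{P1}, so $\KHA(Q,W)'$ is an algebra. In Section \ref{s5} we define spaces of generators $P(d;\delta)_w$ and a set $U^d_w(\delta)$. An element $C$ of this set is a partition $A\in S^d_w(\delta)$ with a refinement of each of its parts, and $P_C(\delta)$ is the corresponding tensor product of spaces of generators.

\begin{thm}\label{pbw}
The multiplication map $\bigoplus_{C\in U^d_w(\delta)}P_C(\delta)\to\KHA(Q,W)'_{d,w}$ is surjective. Its kernel is spanned by the relations
\begin{equation}\label{rel}
x\cdot y=(-1)^{\chi_Q(e,f)}\big(yq^{\gamma(f,e)}\big)\cdot\big(xq^{-\gamma(e,f)}\big),
\end{equation}
applied to adjacent factors $x,y$, of dimensions $e,f$, in the same part of $A$.
\end{thm}

Here $\chi_Q$ is the Euler form, and $\gamma$ is defined in Subsection \ref{bialgebra}. This is \cite[Theorem 1.2]{P}, with three adjustments to the conventions that are listed in Remark \ref{conventions}. The proof of Theorem \ref{main} does not depend on it.

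\subsection{Past work}
The categories $\mathbb M(d;\delta)$, the Koszul argument, and the sorting of weights by faces of dilated zonotopes are due to \v{S}penko--Van den Bergh \cite{SV1}, \cite{SV2}; see also \cite{HLS}. Our weight argument for full faithfulness is the usual one from \cite{HL}, \cite{SV2}. The proof in \cite{P} runs an induction on a pair of invariants $(r,p)$ and compares faces along a tree of partitions. Orthogonality is written out there for standard forms that differ at the first step. Proposition \ref{key} replaces this analysis and treats all steps together.

Later papers index their decompositions by other data. P\u adurariu--Toda \cite{PT} use slopes, under conditions on the quiver. Bu--P\u adurariu--Toda \cite{BPT} treat a much wider class of stacks and order the summands by a quadratic norm. Zhou--Zhu \cite{ZZ} use a convex function for preprojective stacks. Our categorical argument applies unchanged to the ordering by a norm (Remark \ref{norm}). It also needs no theorem that transfers decompositions from $D^b$ to $\MF$. Such a theorem is quoted from \cite{P1} in \cite{P}, and is proved in \cite[Lemma 2.4]{ZZ} using singularity categories and integral kernels.

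Least stretchings are modelled on lexicographically optimal flows \cite{M}, and the quotient sheaves above on standard modules \cite{CPS}. Proposition \ref{fact} is standard; compare \cite{BDFIK}. In Section \ref{s5}, the coproduct is that of \cite{P}, \cite{P3}, and the last step is the classical proof of Leray's theorem by the Eulerian idempotent \cite{Pat}.

\subsection{Structure of the paper}
Section \ref{s2} contains standard facts. Section \ref{s3} treats the combinatorics of weights. Theorem \ref{main} is proved in Section \ref{s4}, and Theorem \ref{pbw} in Section \ref{s5}.

\section{Notations and preliminaries}\label{s2}

\subsection{Weights}
Write $G=G(d)$, $R=R(d)$, $\X=\X(d)$, and let $\fS_d$ be the Weyl group. The roots of our Borel subgroup are negative. The reflection in a root $\alpha$ is $\sigma_\alpha$. We regard $\cW$ as a finite $\fS_d$-set, with repeated weights counted separately. Since $Q$ is symmetric, $\cW$ has an involution $\beta\mapsto-\beta$. For a cocharacter $\lambda$, put $\cW^{\lambda>0}=\{\beta\in\cW:\la\lambda,\beta\ra>0\}$, and define $\cW^{\lambda\geq0}$ similarly.

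Adding a multiple of $\tau_d$ to $\delta$ changes none of the categories. So whenever $(d,w)$ is fixed, we normalize $\delta$ by $\la1_d,\delta\ra=-w$.

\subsection{The Hall product}
The level sets of an antidominant cocharacter $\lambda$, taken in decreasing order, give a partition $\underline d$. Let $L\subset\mathsf P$ be the Levi and parabolic subgroups of $\lambda$. Then $\prod_i\X(d_i)=R^\lambda/L$ and $\X(\underline d)=R^{\lambda\geq0}/\mathsf P$. We identify sheaves with equivariant modules and put
\[\V_\chi=\Gamma(\chi)\otimes\C[R],\qquad\E_\chi=\Gamma_L(\chi)\otimes\C[R^\lambda].\]
If $\Ind$ denotes derived induction from $\mathsf P$ to $G$, then
\begin{equation}\label{ind}
p_*q^*\E_\chi=\Ind\big(\Gamma_L(\chi)\otimes\C[R^{\lambda\geq0}]\big).
\end{equation}

If $\xi+\rho$ is regular, let $\xi^+$ be the dominant weight with $\xi^++\rho\in\fS_d(\xi+\rho)$. Otherwise $\xi^+$ is undefined. The Borel--Weil--Bott theorem \cite[II.5]{J} says that the derived induction of $\xi$ from the Borel subgroup is a shift of $\Gamma(\xi^+)$, or zero if $\xi^+$ is undefined. There is no shift if $\xi$ is dominant. Thus $\Ind\Gamma_L(\chi)=\Gamma(\chi)$ for dominant $\chi$. Filtering a rational $\mathsf P$-module $U$ by characters of the Borel subgroup also gives:
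\begin{itemize}
\item[($*$)] every irreducible constituent of the cohomology of $\Ind(\Gamma_L(\chi)\otimes U)$ is $\Gamma((\chi+\xi)^+)$ for some weight $\xi$ of $U$.
\end{itemize}

\subsection{Matrix factorizations}
In the ungraded case, let $\GG=\{\pm1\}$ act trivially on $R$. In the graded case, let $\GG=\C^*$ act linearly on $R$, commuting with $G$ and giving $\Tr W$ weight two. A factorization is a $G\times\GG$-equivariant coherent sheaf $\F$ with a map $\partial\colon\F\to\F(1)$ such that $\partial^2=\Tr W$. The category $\MF$ is the Verdier quotient of the homotopy category by the totalizations of short exact sequences. We treat the two cases together.

Let $\Sigma$ be a set of dominant weights, and let $D_\Sigma\subset D^b(\X)$ be the thick subcategory generated by the $\V_\chi$ with $\chi\in\Sigma$. A \emph{$\Sigma$-bundle} is a direct summand of a finite sum of twists $\V_\chi(n)$ with $\chi\in\Sigma$. Since $G$ is reductive, the $\V_\chi$ are projective and every coherent sheaf has finite projective dimension. Moreover,
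\begin{equation}\label{vanish}
\RHom(D_\Sigma,\F)=0\quad\text{if $H^\bullet(\F)$ contains no $\Gamma(\chi)$ with $\chi\in\Sigma$.}
\end{equation}
The next proposition applies equally to $R^\lambda/L$.

\begin{prop}\label{fact}
(a) A coherent sheaf in $D_\Sigma$ is generated by its isotypic components with highest weights in $\Sigma$.

(b) A factorization whose underlying sheaf lies in $D_\Sigma$ is isomorphic in $\MF$ to a factorization on a $\Sigma$-bundle.

(c) If the underlying sheaves of two factorizations satisfy $\Ext^{>0}_\X(\F,\F')=0$, then the complex $\Hom_\X(\F,\F')$ computes their morphisms in $\MF$.
\end{prop}

\begin{proof}
(a) By \eqref{vanish}, the map to the quotient by the subsheaf that these components generate is zero.

(b) By (a), there is a surjection $\V\to\F$ from a $\Sigma$-bundle. If $\F$ is projective, it splits and we are done. Otherwise extend it to a surjection onto $\F$ from the contractible factorization $\mathcal C=\V\oplus\V(-1)$, whose maps are $1$ and $\Tr W$. The kernel $\F_1$ lies in $D_\Sigma$ and has smaller projective dimension, and $\F\cong\F_1[1]$ in $\MF$. We conclude by induction.

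(c) If $\F$ is projective, then $\Hom_\X(\F,-)$ sends totalizations to acyclic complexes, which proves the claim. In general, choose $\F_1\subset\mathcal C$ as in (b). We have $\Ext^{>0}(\F_1,\F')=0$, so by induction the claim holds for the cone of $\F_1\to\mathcal C$. The map from this cone to $\F$ is invertible in $\MF$. It also induces a quasi-isomorphism on $\Hom_\X(-,\F')$, because $\Ext^1(\F,\F')=0$.
\end{proof}

In particular, factorizations with underlying sheaf in $D_\Sigma$ form a triangulated subcategory of $\MF$.

\section{Admissible sets}\label{s3}

Let $Q^o$ be the quiver with one vertex and no arrows. Until Subsection \ref{degenerate}, assume that the support of $d$ is connected and is not $Q^o$. Then $\cW$ spans the space $M_0$ of real weights killed by $1_d$.

\subsection{Standard forms}
We first recall the construction of \cite[Subsection 3.1]{P}, on which the statement of Theorem \ref{main} depends. For a cocharacter $\mu$, put $Z^\mu=\sum_{\beta\in\cW,\,\la\mu,\beta\ra=0}[0,\beta]$. This polytope is symmetric about $0$.

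Let $x\in M_0$, and start with $x_0=x$ and $\mu_0=0$. At step $j$, let $r_j$ be the least $r\geq0$ with $x_{j-1}\in rZ^{\mu_{j-1}}$. Stop if $r_j\leq\frac12$. Otherwise $x_{j-1}$ lies in the relative interior of a proper face of $r_jZ^{\mu_{j-1}}$. Choose a cocharacter $\nu$ which attains its minimum exactly on this face. Put $\mu_j=n\mu_{j-1}+\nu$ with $n\gg0$, so that the ordered level sets of $\mu_j$ refine those of $\mu_{j-1}$. Let $N_j$ be the sum of the weights in the non-empty set
\[J_j=\cW^{\mu_j>0}\setminus\cW^{\mu_{j-1}>0}.\]
The face is $-r_jN_j+r_jZ^{\mu_j}$. Hence $x_j=x_{j-1}+r_jN_j$ lies in the relative interior of $r_jZ^{\mu_j}$, and $r_{j+1}<r_j$. After $\ell\geq0$ steps we reach the \emph{standard form}
\[x=-\sum_{j=1}^\ell r_jN_j+\psi,\qquad r_1>\dots>r_\ell>\tfrac12,\qquad\psi\in\tfrac12Z^\lambda,\quad\lambda:=\mu_\ell.\]
The numbers $r_j$ and the sets $J_j$ depend only on $x$.

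If $x$ is strictly dominant, then every $\mu_j$ is antidominant. Indeed, let $\alpha$ be a positive root with $\la\mu_{j-1},\alpha\ra=0$. Then $\sigma_\alpha$ preserves $N_1,\dots,N_{j-1}$ and $Z^{\mu_{j-1}}$. So $x_{j-1}-\la\alpha^\vee,x\ra\alpha$ lies in $r_jZ^{\mu_{j-1}}$, which gives $\la\nu,\alpha\ra\leq0$. The claim follows by induction.

\subsection{The least zonotope containing a weight}
A \emph{capacity} is a function $s\colon\cW\to[\frac12,\infty)$. Put
\[Z(s)=\Big\{-\sum_{\beta\in\cW}c_\beta\beta:\ 0\leq c_\beta\leq s_\beta\Big\},\qquad h_s(\mu)=\sum_{\beta\in\cW^{\mu>0}}s_\beta\la\mu,\beta\ra.\]
The minimum of $\mu$ on $Z(s)$ is $-h_s(\mu)$.

For $s\neq t$, consider the largest $r$ with $\{s\geq r\}\neq\{t\geq r\}$. We write $s\prec t$ if $\{s\geq r\}\subset\{t\geq r\}$ for this $r$. This lexicographic order is a partial order, is invariant under $\fS_d$, and extends the pointwise order.

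The \emph{type} $t=t_x$ of $x$ is the capacity equal to $r_j$ on $J_j$ and to $\frac12$ elsewhere. Thus $\{t\geq r_j\}=\cW^{\mu_j>0}$, and $t_{\sigma x}=\sigma t_x$ for $\sigma\in\fS_d$. The point $x$ lies in the convex set
\[C(t)=-\textstyle\sum_jr_jN_j+\tfrac12Z^\lambda\ \subset\ Z(t),\]
which depends only on $t$. Suppose that $\cW^{\mu>0}\subset\{t>\frac12\}=\cW^{\lambda>0}$. By the symmetry of $\cW$, the cocharacter $\mu$ then vanishes on $Z^\lambda$ and is non-negative on $\cW^{\lambda>0}$. So
\begin{equation}\label{tight}
\la\mu,y\ra=-h_t(\mu)\quad\text{if $y\in C(t)$ and $\cW^{\mu>0}\subset\{t>\tfrac12\}$.}
\end{equation}

\begin{prop}\label{key}
Let $x$ have type $t$, and let $s$ be a capacity with $t\not\preceq s$. Let $r$ be the largest number with $\{s\geq r\}\neq\{t\geq r\}$. Then $\{t\geq r\}=\cW^{\mu_j>0}$ for some $j$, and
\[\la\mu_j,y\ra>\la\mu_j,x\ra\quad\text{for all }y\in Z(s).\]
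\end{prop}

\begin{proof}
We have $r>\frac12$ and $\{t\geq r\}\not\subset\{s\geq r\}$. So $\{t\geq r\}$ is one of the sets $\cW^{\mu_j>0}$, and $s_\beta<t_\beta$ for some $\beta$ in it. The superlevel sets above $r$ agree, so $s\leq t$ on all of $\{t\geq r\}$. Therefore $\la\mu_j,y\ra\geq-h_s(\mu_j)>-h_t(\mu_j)=\la\mu_j,x\ra$.
\end{proof}

\begin{cor}\label{least}
(a) If $x\in Z(s)$, then $t_x\preceq s$.

(b) For a type $t$, the set $C(t)$ is the set of all points of type $t$.

(c) Let $t,t'$ be the types of strictly dominant points $x,x'$. If $t\preceq\sigma t'$ for some $\sigma\in\fS_d$, then $t\preceq t'$.
\end{cor}

\begin{proof}
(a) Take $y=x$ in Proposition \ref{key}.

(b) Let $y\in C(t)$. Then $t_y\preceq t$ by (a). Each $\mu_j$ is constant on $C(t)$, so Proposition \ref{key} with $s=t_y$ gives $t\preceq t_y$.

(c) Suppose not, and take $r$ and $\mu_j$ from Proposition \ref{key} with $s=t'$. Since $\mu_j$ is antidominant and $x'$ is dominant,
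\[\la\mu_j,x\ra<\la\mu_j,x'\ra\leq\la\mu_j,\sigma x'\ra.\]
Above the level $r$, the superlevel sets of $t$ and $\sigma t'$ have equal cardinalities. So $t\preceq\sigma t'$ forces them to coincide, and forces $\{t\geq r\}\subset\{\sigma t'\geq r\}$. Thus $\sigma t'=t$ on $\cW^{\mu_j>0}$. Now \eqref{tight} gives $\la\mu_j,\sigma x'\ra=\la\mu_j,x\ra$, a contradiction.
\end{proof}

\subsection{The set of summands}

\subsubsection{}
For a weight $\chi$ with $\la1_d,\chi\ra=w$, put $x_\chi=\chi+\rho+\delta\in M_0$. This point is strictly dominant exactly when $\chi$ is dominant. Let $t$ be the type of $x_\chi$ for a dominant $\chi$. Fix one choice of the cocharacters $\mu_j$ for each such type; any choice will do. Then $\lambda$ gives a partition $(d_i)$ of $d$. As in \cite[Subsection 3.3.1]{P}, put
\[w_i=\la1_{d_i},\chi\ra,\qquad A=(d_i,w_i)_i,\qquad\delta_A=\sum_i\delta_{Ai}=\delta+\rho-\rho_L+\sum_jr_jN_j.\]
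The $\mu_j$ are central in $L$, so $\delta_A$ is invariant under the Weyl group of $L$. Since $\chi+\rho_L+\delta_A\in\frac12Z^\lambda$, we have $w_i=-\la1_{d_i},\delta_A\ra$. Thus $t$ determines $A$. Conversely, $A$ determines $\la\mu,x_\chi\ra$ for every $\mu$ central in $L$, so by Proposition \ref{key} it determines $t$. We write $t=t_A$.

The set $S^d_w(\delta)$ consists of these partitions $A$. We write $B\preceq A$ if $t_B\preceq t_A$. Let $\Sigma_A$ be the set of dominant $\chi$ with $x_\chi\in C(t_A)$.

\subsubsection{}\label{degenerate}
The remaining cases are defined as in \cite[Subsections 3.3.3 and 3.3.4]{P}. For $Q^o$, each dominant weight $\chi=(w_1,\dots,w_d)$ with sum $w$ gives one partition $A=(1,w_i)_i$, with $\Sigma_A=\{\chi\}$. The order is equality.

If the support of $d$ is disconnected, one distributes $w$ among the components in all possible ways and concatenates partitions of the components. The sets $\Sigma_A$ are products. The order is the product order, and different distributions of $w$ are incomparable.

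In all cases, the sets $\Sigma_A$ partition the dominant weights with $\la1_d,\chi\ra=w$.

\begin{remark}\label{order}
In the connected case, $B\prec A$ means that the pairs $(r_j,J_j)$ of $A$ and $B$ agree before some step $c$, and that either $r_{A,c}>r_{B,c}$, or $r_{A,c}=r_{B,c}$ and $J_{A,c}\supsetneq J_{B,c}$. The last inclusion is the condition $\lambda_{A,c}>\lambda_{B,c}$ of \cite[Subsection 3.3.4]{P}, with cocharacters compared through their positive weights in $\cW$, as in \cite[Proposition 3.2]{P}. So $B\preceq A$ implies that $(A,B)$ lies in the set called $R$ there. Theorem \ref{main} thus gives the vanishing for every pair in the complementary set $O$.
\end{remark}

\subsubsection{}
The next proposition is the only result of this section used later.

\begin{prop}\label{comb}
Let $A\in S^d_w(\delta)$ have cocharacter $\lambda$.

(a) The generators of $\mathbb M_A(\delta)$ are the bundles $\E_\chi$ with $\chi\in\Sigma_A$.

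(b) There are finitely many $B\preceq A$.

(c) Let $\chi\in\Sigma_A$, and let $\xi$ be the sum of a non-empty subset $J\subset\cW^{\lambda>0}$. If $(\chi+\xi)^+\in\Sigma_B$, then $B\prec A$.

(d) Let $\chi\in\Sigma_A$, and let $\xi$ be an $\mathbb N$-linear combination of weights in $\cW^{\lambda\geq0}$. If $(\chi-\xi)^+\in\Sigma_B$, then $B\succeq A$.
\end{prop}

\begin{proof}
The statements are trivial for $Q^o$, and they can be checked on each component. So we may use types. Put $t=t_A$.

(a) By definition, the generators are indexed by the $L$-dominant $\chi$ with $\chi+\rho_L+\delta_A\in\frac12Z^\lambda$, that is, with $x_\chi\in C(t)$. We must show that such a $\chi$ is dominant. It suffices to show that $\alpha^\vee>0$ on $C(t)$ for each positive root $\alpha$ outside $L$. The convex set $C(t)$ contains a strictly dominant point $x$, so otherwise it contains a point fixed by $\sigma_\alpha$. By Corollary \ref{least}(b), we then have $\sigma_\alpha t=t$ and $\sigma_\alpha x\in C(t)$. But $\lambda$ is constant on $C(t)$, whereas $\la\lambda,\sigma_\alpha x\ra\neq\la\lambda,x\ra$.

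(b) If $B\preceq A$, then $\max t_B\leq\max t$. So all the sets $\Sigma_B$ lie in one bounded region.

(c) Write $x_\chi=-\sum c_\beta\beta$ according to its standard form. For $\beta\in J$ we have $c_\beta=t_\beta>\frac12$ and $c_{-\beta}=0$. Adding $\beta$ replaces this pair of coefficients by $(t_\beta-1,0)$ if $t_\beta\geq1$, and by $(0,1-t_\beta)$ otherwise. So $x_\chi+\xi\in Z(s)$, where $s=\max(t-1,\frac12)$ on $J$ and $s=t$ elsewhere. Since $s\prec t$, Corollary \ref{least}(a) gives $t_B\prec\sigma t$ for some $\sigma\in\fS_d$. Comparing the cardinalities of superlevel sets shows that $t_B\neq t$. Corollary \ref{least}(c) now gives $t_B\prec t$.

(d) Put $y=x_\chi-\xi$. Each $\mu_j$ is non-negative on $\cW^{\lambda\geq0}$, so $\la\mu_j,y\ra\leq\la\mu_j,x_\chi\ra$. Proposition \ref{key} gives $t\preceq t_y$. Since $t_y$ is Weyl conjugate to $t_B$, Corollary \ref{least}(c) gives $t\preceq t_B$.
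\end{proof}

\section{Semi-orthogonal decompositions in the categorical Hall algebra}\label{s4}

For $\Theta\subset S^d_w(\delta)$, put $\Sigma_\Theta=\bigcup_{B\in\Theta}\Sigma_B$ and $D_\Theta=D_{\Sigma_\Theta}$. The notations $D_{\prec A}$ and $D_{\preceq A}$ have the evident meaning.

\begin{prop}\label{standard}
Let $\chi\in\Sigma_A$. Then $m_A\E_\chi$ is a sheaf, and its irreducible $G$-constituents have highest weights in $\bigcup_{B\succeq A}\Sigma_B$. There is an exact sequence
\begin{equation}\label{ses}
0\to\K_\chi\to\V_\chi\xrightarrow{\ \eta\ }m_A\E_\chi\to0\quad\text{with }\K_\chi\in D_{\prec A}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{ind}, ($*$) and Proposition \ref{comb}(d), the claim about constituents holds for every cohomology sheaf of $m_A\E_\chi$.

The Koszul resolution of $\C[R^{\lambda\geq0}]$ has terms $\Lambda^i(R/R^{\lambda\geq0})^\vee\otimes\C[R]$, and the weights of $(R/R^{\lambda\geq0})^\vee$ form the set $\cW^{\lambda>0}$. Tensor this resolution with $\Gamma_L(\chi)$ and apply $\Ind$. The term $i=0$ gives the map $\eta$. By ($*$) and Proposition \ref{comb}(c), the other terms give objects of $D_{\prec A}$. So the cone $\mathcal C$ of $\eta$ lies in $D_{\prec A}$.

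For $i\geq0$, the sheaf $H^i(\mathcal C)$ is a quotient of $H^i(m_A\E_\chi)$. By \eqref{vanish}, the truncation map $\mathcal C\to\tau^{\geq0}\mathcal C$ is therefore zero. Hence $H^i(\mathcal C)=0$ for $i\geq0$. As $m_A\E_\chi$ has no negative cohomology, it is a sheaf, $\eta$ is surjective, and $\ker\eta=\mathcal C[-1]$.
\end{proof}

\begin{prop}\label{ext}
Let $\chi\in\Sigma_A$ and $\chi'\in\Sigma_B$. Then $\RHom(m_A\E_\chi,m_B\E_{\chi'})=0$ unless $B\preceq A$. If $B=A$, then $m_A$ identifies this complex with $\Hom(\E_\chi,\E_{\chi'})$, placed in degree zero.
\end{prop}

\begin{proof}
By \eqref{ses}, we have $m_A\E_\chi\in D_{\preceq A}$. So the first claim follows from \eqref{vanish} and Proposition \ref{standard}.

Let $B=A$. In the same way, $\RHom(\K_\chi,m_A\E_{\chi'})=0$. Composition with $\eta$ and adjunction therefore give
\[\RHom(m_A\E_\chi,m_A\E_{\chi'})\cong R\Gamma(\mathsf P,U),\qquad U=\Gamma(\chi)^\vee\otimes\Gamma_L(\chi')\otimes\C[R^{\lambda\geq0}].\]
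The lowest $\lambda$-weight space of $\Gamma(\chi)$ is $\Gamma_L(\chi)$, and $\la\lambda,\chi\ra=\la\lambda,\chi'\ra$. So the $\lambda$-weights of $U$ are at most zero, and its part of weight zero is
\[U_0=\Gamma_L(\chi)^\vee\otimes\Gamma_L(\chi')\otimes\C[R^\lambda].\]
The cohomology of $\mathsf P$ is computed by $(\Lambda^\bullet\mathfrak u^\vee\otimes U)^L$, where the nilradical $\mathfrak u$ has positive $\lambda$-weights. This complex is thus $U_0^L=\Hom(\E_\chi,\E_{\chi'})$. Finally, $\eta$ is adjoint to the projection $\Gamma(\chi)\to\Gamma_L(\chi)$, so the identification sends $m_A(\varphi)$ to $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All the maps above are $\GG$-equivariant. By Propositions \ref{fact}(b) and \ref{comb}(a), each object of $\mathbb S_A(\delta)$ is represented by a factorization on a $\Sigma_A$-bundle $\E$ over $R^\lambda/L$. By Proposition \ref{standard}, the sheaf $q^*\E$ has no higher direct images, so $m_A(\E,\partial)=(m_A\E,m_A\partial)$. Full faithfulness and semi-orthogonality now follow from Propositions \ref{ext} and \ref{fact}(c).

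It remains to prove generation. By Proposition \ref{comb}(b), the sheaf underlying a factorization $\F$ of weight $w$ lies in $D_\Theta$ for some finite, downward closed set $\Theta$. We use induction on $|\Theta|$; if $\Theta$ is empty, then $\F=0$. By Proposition \ref{fact}(b), we may assume that $\F$ is a $\Sigma_\Theta$-bundle. Choose a maximal $A\in\Theta$, and put $\Theta'=\Theta\setminus\{A\}$. Let $\F'\subset\F$ be the subsheaf generated by the isotypic components with highest weights in $\Sigma_{\Theta'}$. It is a subfactorization, and its formation commutes with direct sums of sheaves.

If $\chi\in\Sigma_{\Theta'}$, then $\V'_\chi=\V_\chi$. If $\chi\in\Sigma_A$, then $\V'_\chi=\K_\chi$. Indeed, $\K_\chi$ is generated by such components by Proposition \ref{fact}(a), while $m_A\E_\chi$ contains none of them by Proposition \ref{standard}. It follows that $\F'\in D_{\Theta'}$, and that $\F/\F'$ is a summand of a finite sum of sheaves $m_A\E_\chi(n)$ with $\chi\in\Sigma_A$.

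By Proposition \ref{ext}, the idempotent defining this summand lifts along $m_A$. So $\F/\F'=m_A\E$ for a $\Sigma_A$-bundle $\E$. The differential also lifts, to a map $\partial_\E\colon\E\to\E(1)$. Its square is the sum of the potentials, because $m_A$ is faithful and sends multiplication by this sum to multiplication by $\Tr W$. We obtain an exact triangle
\[\F'\to\F\to m_A(\E,\partial_\E)\]
with $(\E,\partial_\E)\in\mathbb S_A(\delta)$, and the induction hypothesis applies to $\F'$.
\end{proof}

\begin{remark}\label{norm}
The same proof gives decompositions ordered by a norm, of the kind constructed in \cite{BPT}. Identify weights with cocharacters by an invariant inner product. Write $x=z-\lambda$, where $z$ is the point of $Z=\frac12Z^0$ nearest to $x$. Equivalently, $z$ lies on the face $F(\lambda)$ of $Z$ where $\lambda$ is minimal. If $x$ is dominant, then $\la\lambda,\sigma_\alpha z\ra\geq\la\lambda,z\ra$ shows that $\lambda$ is antidominant. Use the sets $F(\lambda)-\lambda$ in place of $C(t)$, and put $B\prec A$ if $|\lambda_B|<|\lambda_A|$. Parts (a) and (b) of Proposition \ref{comb} hold as before. Part (c) holds because $z+\xi\in Z\setminus F(\lambda)$. Part (d) holds because the vector $\lambda'$ attached to $x-\xi$ satisfies $\la\lambda,\lambda'\ra\geq|\lambda|^2$.
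\end{remark}

\section{The PBW theorem for KHAs}\label{s5}

\subsection{Preliminaries}
Restriction to the origin identifies $K_0(\X(d))_{\mathbb Q}$ with the $\fS_d$-invariant rational combinations of monomials $q^\xi$. Let $K'(d)$ be the part of $\KHA(Q,W)'$ of dimension $d$. It is an ideal in this ring, and it is graded by $w$. Let $K(d;\delta)_w$ be its intersection with the span of the generators of $\mathbb M(d;\delta)_w$.

\begin{prop}\label{kunneth}
We have $K'(e+f)\subset K'(e)\otimes K'(f)$. Multiplication gives an isomorphism
\[\textstyle\bigoplus_{A\in S^d_w(\delta)}\bigotimes_iK(d_i;\delta_{Ai})_{w_i}\xrightarrow{\ \sim\ }\KHA(Q,W)'_{d,w}.\]
\end{prop}

\begin{proof}
Take a factorization of the sum of the potentials on $\prod_i\X(d_i)$. Restrict it to the origin in every factor except the $i$th, and split it into isotypic components for the other groups. This shows that its class lies in $K'(d_i)\otimes\bigotimes_{j\neq i}K_0(\X(d_j))_{\mathbb Q}$. Intersecting over $i$, we find that the class lies in $\bigotimes_iK'(d_i)$.

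Applying this to restrictions from $\X(e+f)$ proves the first claim. Applying it to objects of $\mathbb S_A(\delta)$ and using Theorem \ref{main} proves surjectivity. The map is injective because, by \eqref{ses}, the classes $[m_A\E_\chi]$ are unitriangular with respect to the basis $[\V_\chi]$.
\end{proof}

\subsection{A commutative bialgebra}\label{bialgebra}

\subsubsection{}
For a partition $(e_j)$ of $d$ with cocharacter $\lambda$, let $N_\lambda$ be the sum of the weights in $\cW^{\lambda>0}$. Put $\omega_\lambda=N_\lambda-\sum_{\la\lambda,\alpha\ra>0}\alpha$, where $\alpha$ runs over roots. Write
\[\delta+\tfrac12\omega_\lambda=\textstyle\sum_j\delta_j,\qquad v_j=-\la1_{e_j},\delta_j\ra.\]
Let $T^d_w(\delta)$ be the set of the partitions $(e_j,v_j)_j$ in which every $v_j$ is an integer. An element of $U^d_w(\delta)$ is a partition $A\in S^d_w(\delta)$ together with an element of $T^{d_i}_{w_i}(\delta_{Ai})$ for each $i$.

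For a vertex $i$, let $\epsilon_i$ be its dimension vector, and let $\det^i_e$ be the determinant character of $G(e)$ at $i$. Put $\gamma(f,e)=\sum_i\chi_Q(\epsilon_i,e)\det^i_f$. For a partition $(e,f)$ with two parts, counting weights gives
\begin{equation}\label{omega}
\omega_\lambda=\gamma(f,e)-\gamma(e,f).
\end{equation}

\subsubsection{}
Fix $d$, $w$ and $\delta=\sum_i\delta^i\det^i_d$. For $e\in\mathbb N^I$, put
\[\theta_e=\sum_i\big(\delta^i+\tfrac12\chi_Q(\epsilon_i,d-e)\big)\det\nolimits^i_e,\qquad D_e=\prod_{\alpha>0}(q^{\alpha/2}-q^{-\alpha/2}).\]
Let $Z_e=\frac12\sum_\beta[0,\beta]$, where $\beta$ runs over the weights of $R(e)$. Define $H_e$ to be the space of elements of $q^{\theta_e}D_eK'(e)$ whose exponents all lie in $Z_e$. Put $H=\bigoplus_eH_e$, with $H_0=\mathbb Q$.

Suppose that $\theta$ differs from $\theta_e$ by a character of $G(e)$, and let $v=-\la1_e,\theta\ra$. By Weyl's character formula, multiplication by $q^\theta D_e$ identifies $K(e;\theta)_v$ with $H_e$. If $v\notin\mathbb Z$, then $H_e=0$.

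For $g\in H_e$ and $h\in H_f$, define
\begin{equation}\label{shuffle}
g*h=\sum_{\sigma\in\fS_{e+f}/(\fS_e\times\fS_f)}\operatorname{sgn}(\sigma)\,\sigma\Big((g\otimes h)\prod_{\beta\in\cW^{\lambda>0}}(q^{-\beta/2}-q^{\beta/2})\Big).
\end{equation}
The Koszul resolution and Weyl's formula show that
\begin{equation}\label{dictionary}
g*h=q^{\theta_{e+f}}D_{e+f}\,(x\cdot y)\quad\text{if}\quad g\otimes h=q^{\theta_{e+f}+\omega_\lambda/2}D_eD_f\,(x\otimes y).
\end{equation}
By \eqref{omega}, the two components of $\theta_{e+f}+\frac12\omega_\lambda$ differ from $\theta_e$ and $\theta_f$ by characters. Also,
\[Z_{e+f}=(Z_e\times Z_f)+\textstyle\sum_{\beta\in\cW^{\lambda>0}}[-\beta/2,\beta/2].\]
Hence $g*h\in H_{e+f}$, and $H$ is an associative algebra. Exchanging the two sets of variables in \eqref{shuffle} gives $g*h=(-1)^{\chi_Q(e,f)}h*g$.

For $h\in H_{e+f}$, let $\Delta_{e,f}(h)$ be the part of $q^{N_\lambda/2}h$ of $\lambda$-weight zero. Up to this monomial, it is the part of $h$ on the face $-\frac12N_\lambda+Z_e\times Z_f$ of $Z_{e+f}$. The first claim of Proposition \ref{kunneth} and the identity
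\[q^{N_\lambda/2}D_{e+f}=q^{\omega_\lambda/2}D_eD_f\textstyle\prod_{\la\lambda,\alpha\ra>0}(1-q^\alpha)\]
show that $\Delta_{e,f}(h)\in H_e\otimes H_f$. Put $\Delta=\sum_{e,f}\Delta_{e,f}$.

\begin{prop}
With the sign rule $(-1)^{\chi_Q(e,f)}$, the space $H$ is a connected commutative bialgebra.
\end{prop}

\begin{proof}
The two iterates of $\Delta$ select the same faces, so $\Delta$ is coassociative.

A term of \eqref{shuffle} splits the variables into a set $S$ for $g$ and a set $T$ for $h$. A component of $\Delta$ splits them as $S'\sqcup T'$ and takes the part of lowest possible weight in each factor. From $g$ and $h$ we obtain components of $\Delta g$ and $\Delta h$. The binomials with both variables in $S'$, or both in $T'$, are unchanged, and they form the kernels of the two new products. Every other binomial leaves a monomial, which cancels against the normalization of $\Delta$. This monomial has a minus sign exactly when its variables lie in $S\cap T'$ and $T\cap S'$.

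Let $a,b\in\mathbb N^I$ be the sizes of these last two sets. The sign of the shuffle $(S,T)$ is the product of the signs of the two new shuffles and $(-1)^{\sum_ia^ib^i}$. The total extra sign is thus $(-1)^{\chi_Q(a,b)}$, as the sign rule requires. Summing over $(S,T)$ gives $\Delta(g*h)=\Delta(g)*\Delta(h)$.
\end{proof}

\subsection{Spaces of generators}
Let $\star$ denote convolution of endomorphisms of $H$. Let $\pi=\log_\star(\mathrm{id})$, which is a finite sum in each degree, and let $P=\pi(H)$. Define $P(e;\theta)_v\subset K(e;\theta)_v$ to be the subspace corresponding to $P\cap H_e$. It depends only on $(e,\theta)$, since $\theta$ determines $\theta_{e'}$ up to characters for all $e'\leq e$.

\begin{proof}[Proof of Theorem \ref{pbw}]
We first show that $\Sym P\to H$ is an isomorphism, where $\Sym$ is formed with the sign rule. Since $H$ is commutative, the maps
\[\mathrm{id}^{\star n}=\textstyle\sum_kn^k\pi^{\star k}/k!\]
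are algebra homomorphisms. Comparing the coefficients of $n$ shows that $\pi$ kills $1$ and $H_+^2$, where $H_+=\bigoplus_{e\neq0}H_e$. On $H_+$ we have $\pi\equiv\mathrm{id}$ modulo $H_+^2$. So $\pi$ is a projection onto a complement of $H_+^2$ in $H_+$, and $P$ generates $H$.

Let $\Delta^{(k)}\colon H\to H^{\otimes k}$ be the iterated coproduct, and apply $\pi^{\otimes k}\Delta^{(k)}$ to a product of $l$ elements of $P$. A term survives only if each of the $k$ slots receives exactly one factor of positive degree. So the result is zero if $l>k$, and it is the signed symmetrization of the factors if $l=k$. Hence the lowest homogeneous component of any element in the kernel of $\Sym P\to H$ is zero. The map is therefore injective.

Now take the part of degree $d$. By iterating \eqref{dictionary}, we see that $K(d;\delta)_w$ is spanned by the Hall products of the spaces $P(e_j;\delta_j)_{v_j}$, for $(e_j,v_j)_j\in T^d_w(\delta)$. The relations are spanned by the signed exchanges of adjacent factors. By \eqref{omega} and \eqref{dictionary}, these are the relations \eqref{rel}. Applying this to each factor in Proposition \ref{kunneth} proves the theorem.
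\end{proof}

\begin{remark}\label{conventions}
Our conventions differ from those printed in \cite{P} in three places.

First, \eqref{rel} contains the sign $(-1)^{\chi_Q(e,f)}$, which occurs in the swap map of \cite[Subsection 5.1.3]{P} but not in the relation displayed there.

Second, we allow all partitions with integral weights in $T^d_w(\delta)$, without requiring a dominant weight in the interior of the corresponding face.

Third, the identity $\mathrm{id}^{\star n}\circ\mathrm{id}^{\star m}=\mathrm{id}^{\star nm}$ shows that the maps $\pi^{\star k}/k!$ are orthogonal idempotents. So $P$ is the common kernel in $H_+$ of the maps $\pi^{\otimes k}\Delta^{(k)}$, for $k\geq2$, followed by symmetrization. This is the recursive definition of \cite[Subsection 5.2]{P}, provided that the coproducts are summed over the orderings of a partition. The sum is needed. Take two vertices joined by one arrow in each direction, $W=0$, $d=(1,1)$, and a window containing two weights. The two coproducts then have zero common kernel, while the products span only a line.
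\end{remark}

\end{document}
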